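\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[The toric conjecture for almost all groups]{The toric Bando--Kasue--Nakajima conjecture\\ for almost all groups at infinity}
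\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bando, Kasue, and Nakajima conjectured that simply connected Ricci-flat ALE $4$-manifolds are hyperk\"ahler. If such a manifold is
toric, its cross-section at infinity is a lens space $L(m,a)$, and by a theorem of Andersson, Dahl, and Nilsson the conjecture amounts
to the congruence $a\equiv\pm1\pmod m$. We prove that $a$ is a square modulo every prime $\ell\equiv1\pmod4$ that divides $m$ to an
odd power. This establishes the toric conjecture for a set of groups at infinity of density one, and for all groups of order $5$ or
$10$. For each remaining group there are, up to scale, at most finitely many counterexamples. The proof writes the rod vectors as
principal minors of two orthogonal involutions. A rigidity property forces these involutions to be defined over a number field of odd
degree, and the obstruction is then a Hasse invariant.
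\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A complete Ricci-flat $4$-manifold is \emph{asymptotically locally Euclidean} (ALE) if its end approaches that of a quotient
$\R^4/\Gamma$. Here the \emph{group at infinity} $\Gamma$ is a finite subgroup of $\mathrm O(4)$ whose action on $S^3$ is free. All known
simply connected examples are hyperk\"ahler. These have $\Gamma\subset\SU(2)$ and were classified by Kronheimer \cite{Kr1,Kr2}. For cyclic
$\Gamma$ they are the multi-Eguchi--Hanson metrics \cite{EH,GH}. Bando, Kasue, and Nakajima \cite[Rem.~(1.8)(3)]{BKN} conjectured that, up
to orientation, Kronheimer's list contains every simply connected example.

Nakajima \cite{Nak} and Dahl \cite{Dahl} confirmed this for spin manifolds with $\Gamma\subset\SU(2)$ whose spin structure is trivial on
the end. Yan \cite{Yan} has recently settled the case $|\Gamma|=2$ with no further hypothesis.

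More is known for \emph{toric ALE instantons}, those on which the torus $T^2$ acts effectively by isometries
(Definition~\ref{def:toric}). They are automatically simply connected. Li and Sun proved the conjecture for those that are spin or have
$|\Gamma|=2$ \cite[Props.~A.21, A.24]{LS26}. Andersson, Dahl, and Nilsson proved it for those with four fixed points \cite{N4}, and then for
all those whose group at infinity is conjugate into $\SU(2)$ \cite{ADN}. The last result, which is our starting point, covers the orders
$1,2,3,4$, and $6$. For the order $5$ its authors report computer evidence.

The end of a toric ALE instanton has a lens space $L(m,a)$ as its cross-section, with $m=|\Gamma|$, and $\Gamma$ is conjugate into $\SU(2)$
precisely when $a\equiv\pm1\pmod m$. Thus \cite{ADN} treats one lens space of each order, and what is left of the toric conjecture is the
assertion that no other lens space occurs. Our main result excludes most of them.

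\begin{introthm}\label{thm:A}
Let $(M,g)$ be a toric ALE instanton with the end $L(m,a)$. Then $a$ is a square modulo every prime $\ell\equiv1\pmod4$ whose exponent in
the prime factorisation of $m$ is odd.
\end{introthm}

Nothing is assumed about the topology of $M$ or the number of fixed points. The theorem rules out, for example, the end $L(5,2)$, which is
the first one left open in \cite{ADN}, and the end $L(m,2)$ whenever a prime $\ell\equiv5\pmod8$ divides $m$ to an odd power.

As in \cite{ADN}, the analytic input is the closed formula of \cite{Geroch}, in which the rod vectors appear as Hankel determinants. We
reinterpret these determinants as the principal minors of two orthogonal involutions, and find a real triangular matrix $Y$ that
transforms both involutions into rational tridiagonal matrices. The main step is to show that $Y$ is the \emph{only} real solution of a
polynomial system with rational coefficients. The entries of $Y$ then generate a number field with a single real embedding, and such a
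field has odd degree. By a theorem of Springer \cite{Springer}, equivalences of quadratic forms descend through extensions of odd degree.
The proof ends with the computation of a Hasse invariant, as does the theorem of Bruck and Ryser on projective planes \cite{BR}.

Together with the theorem of \cite{ADN}, Theorem~\ref{thm:A} has the following consequence. We say that \emph{the toric conjecture holds for
$\Gamma$} if every toric ALE instanton with this group at infinity is a multi-Eguchi--Hanson metric with collinear centres.

\begin{introthm}\label{thm:B}
\leavevmode
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item The toric conjecture holds for almost all groups. More precisely, among the conjugacy classes of cyclic subgroups of
$\mathrm O(4)$ of order at most $N$ that act freely on $S^3$, the proportion for which it fails is $O((\log N)^{-1/4})$.
\item The toric conjecture holds for every group of order at most $6$ or of order $10$.
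\end{enumerate}
\end{introthm}

By comparison, the groups conjugate into $\SU(2)$ make up a proportion $O(1/N)$. We do not prove the toric conjecture for all groups, and
the smallest end that remains is $L(7,2)$. The next theorem restricts the possible counterexamples for every group.

\begin{introthm}\label{thm:C}
For each $m$ there are, up to isometry and scale, at most finitely many toric ALE instantons with $|\Gamma|=m$ that are not
multi-Eguchi--Hanson metrics, and each of them satisfies $\chi(M)>m$. In particular, every toric ALE instanton with $\chi(M)\le7$ is a
multi-Eguchi--Hanson metric.
\end{introthm}

\section{Toric ALE instantons and their chains}\label{sec:chains}

This section collects the facts about the torus action that we need. They are taken from \cite[\S\S2, 3, 5]{ADN}, whose conventions we keep.

\subsection{Toric ALE instantons}
We work in the class of \cite[Def.~2.1]{ADN}.

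\begin{definition}\label{def:toric}
Let $(M,g)$ be a connected, orientable, complete Ricci-flat $4$-manifold on which $T^2$ acts effectively and isometrically. We call it a
\emph{toric ALE instanton} with the group at infinity $\Gamma$ if the complement of a compact set in $M$ can be identified with the
complement of a closed ball in $\R^4/\Gamma$ in such a way that $|\nabla^k(g-g_{\R^4})|=O(|x|^{-k-\delta})$ for all $k\ge0$ and some
$\delta>0$. Here $\Gamma\subset\mathrm O(4)$ is finite and acts freely on $S^3$, and norms and derivatives are Euclidean.
\end{definition}

By \cite[Lemma~2.3 and its proof]{ADN}, $M$ is simply connected and the action has $n=\chi(M)\ge1$ fixed points. The orbit space is a
closed half-plane, whose boundary is cut by the fixed points into $n+1$ intervals, the \emph{rods}.

\subsection{Rod vectors and chains}
Orient $M$ and the Lie algebra $\mathfrak t$ of $T^2$. The circle that stabilises the points over the $j$-th rod has a primitive generator
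$v_j$ in the integer lattice of $\mathfrak t$, the \emph{rod vector}. Neighbouring rod vectors form a basis of the lattice, and for
suitable signs
\begin{equation}\label{eq:chain}
v_{j+1}=\kappa_jv_j-v_{j-1},\qquad\kappa_j\in\Z,\qquad1\le j\le n-1 .
\end{equation}
The sequence $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ is the \emph{chain} of $(M,g)$. We define coprime integers $p$ and $q$ by
\begin{equation}\label{eq:pq}
v_n=p\,v_1+q\,v_0 .
\end{equation}

Write $Q(c_1,\dots,c_k)$ for the symmetric tridiagonal matrix with the diagonal $(c_1,\dots,c_k)$ and with all entries next to the
diagonal equal to $1$. The empty matrix has determinant $1$. For $n\ge2$,
\begin{equation}\label{eq:dets}
\det Q(\kappa_1,\dots,\kappa_{n-1})=p,\qquad\det Q(\kappa_2,\dots,\kappa_{n-1})=-q .
\end{equation}
Indeed, expansion along the last row shows that these determinants, as functions of $n$, obey the recurrence \eqref{eq:chain}, and the
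initial values agree with those of $p$ and $-q$.

The matrix $Q(\kappa_1,\dots,\kappa_{n-1})$ represents the intersection form of $M$. The number $r$ of its negative eigenvalues is the
\emph{degree} of $(M,g)$, so that $0\le r\le n-1$. We put $\varepsilon=(-1)^r$.

\subsection{The end}
For $a$ prime to $m$, the lens space $L(m,a)$ is the quotient of $S^3\subset\C^2$ by the group generated by $\diag(\zeta,\zeta^a)$,
$\zeta=e^{2\pi i/m}$. Every cyclic subgroup of $\mathrm O(4)$ that acts freely on $S^3$ is conjugate to such a group. The groups of $L(m,a)$
and $L(m,a')$ are conjugate if and only if the lens spaces are diffeomorphic, and this happens exactly when $a'\equiv\pm a^{\pm1}\pmod m$
\cite{Brody}. We say that $M$ \emph{has the end} $L(m,a)$ if $S^3/\Gamma$ is diffeomorphic to $L(m,a)$.

\begin{theorem}[{\cite[Lemma~2.6, Prop.~5.3, Thm.~5.4]{ADN}}]\label{thm:known}
Let $(M,g)$ be a toric ALE instanton.
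\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item The integer $p$ is non-zero, $\Gamma$ is cyclic of order $m=|p|$, and $M$ has the end $L(m,q)$. The group $\Gamma$ is conjugate into
$\SU(2)$ if and only if $q\equiv\pm1\pmod m$.
\item If $r\in\{0,n-1\}$, or if $q\equiv\pm1\pmod m$, then $(M,g)$ is a multi-Eguchi--Hanson metric with $m$ collinear centres.
\end{enumerate}
\end{theorem}

The statement about $r\in\{0,n-1\}$ goes back to \cite[Thm.~7.4]{LS25} and \cite{N4}. From now on $m=|p|$.

\section{The closed formula and two involutions}\label{sec:involutions}

We recall the closed formula and translate the part of it that concerns the rod vectors into linear algebra. The outcome is
Proposition~\ref{prop:normal}, which relates the real parameters of the metric to two rational matrices built from the chain.

\subsection{The closed formula}
Let $\lambda=\sum_{k=1}^n\lambda_k\delta_{w_k}$ be a measure with complex weights on distinct real points. Its Hankel determinants are
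$H_0(\lambda)=1$ and $H_s(\lambda)=\det\bigl(\sum_k\lambda_kw_k^{i+l}\bigr)_{i,l=0}^{s-1}$. Heine's formula \cite[Lemma~4.1]{ADN} states that
\begin{equation}\label{eq:heine}
H_s(\lambda)=\sum_{\substack{S\subset\{1,\dots,n\}\\|S|=s}}\ \prod_{k\in S}\lambda_k\prod_{\substack{k,l\in S\\k<l}}(w_k-w_l)^2 .
\end{equation}
So $H_s(\lambda)>0$ for $0\le s\le n$ if the weights are positive. For a function $f$ on the points $w_k$, the measure $f\lambda$ has the
weights $f(w_k)\lambda_k$. For $S\subset\{1,\dots,n\}$, the measure $\lambda^S$ arises from $\lambda$ by changing the signs of the weights
with indices in $S$. For the measure $\mu$ below we abbreviate $\mu_j=\mu^{\{1,\dots,j\}}$.

\begin{theorem}[{\cite[Thm.~10.1]{Geroch}, as stated in \cite[Thm.~4.3, Lemma~4.4]{ADN}}]\label{thm:formula}
Let $(M,g)$ be a toric ALE instanton with $n$ fixed points and the degree $r$. There are real numbers $w_1<\dots<w_n$, a measure
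$\mu=\sum_k\omega_k\delta_{w_k}$ with $\omega_k>0$, a constant $\mathfrak c>0$, and a basis of $\mathfrak t$ with dual angles $\psi^0,\psi^1$,
for which the following hold.
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item For a suitable common sign of the rod vectors, their components in this basis are
\begin{equation}\label{eq:rods}
v_j=\mathfrak c^{1/2}\bigl(H_r(\mu_j),H_{r+1}(\mu_j)\bigr),\qquad0\le j\le n .
\end{equation}
\item The union of the free orbits is $\{(\rho,z):\rho>0\}\times T^2$, and on it
\begin{equation}\label{eq:metric}
g=\frac{|H_{r+1}(\varpi\mu)\,d\psi^0-H_r(\varpi\mu)\,d\psi^1|^2}{\Phi}+\mathfrak c\,\Phi\,(d\rho^2+dz^2),
\end{equation}
where $R(w)=(\rho^2+(z-w)^2)^{1/2}$, $\varpi(w)=(w-z-i\rho)/R(w)$, and $\Phi=H_r(R\mu)H_{r+1}(R^{-1}\mu)$.
\end{enumerate}
\end{theorem}

Item (ii) is needed only in Section~\ref{sec:remaining}. For the rest of the paper we fix a toric ALE instanton and these data.

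\subsection{Rod vectors as principal minors}
Give $\R^n$ its standard inner product and basis $e_1,\dots,e_n$, and put $W=\diag(w_1,\dots,w_n)$. For $0\le s\le n$ let
\begin{equation}\label{eq:Us}
U_s=\bigl\{\bigl(\sqrt{\omega_k}\,f(w_k)\bigr)_{k=1}^n:\ f\in\R[w],\ \deg f<s\bigr\}\subset\R^n .
\end{equation}
This subspace has dimension $s$, and for $s<n$
\begin{equation}\label{eq:flag}
U_s\subset U_{s+1},\qquad WU_s\subset U_{s+1} .
\end{equation}
Let $\Pi_s$ be the orthogonal projection onto $U_s$. Then $J_s=I-2\Pi_s$ is a symmetric involution, equal to $-1$ on $U_s$ and to $1$ on
$U_s^\perp$. For a square matrix $B$ we write $B_S$ for the principal submatrix with indices in $S$, and we put $[j]=\{1,\dots,j\}$. The
same notation is used for vectors.

\begin{lemma}\label{lem:minors}
For $0\le s\le n$ and $S\subset\{1,\dots,n\}$ we have $\det(J_s)_S=H_s(\mu^S)/H_s(\mu)$.
\end{lemma}

\begin{proof}
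Both sides are $1$ if $s=0$ or $S=\emptyset$. Otherwise let $V$ be the $n\times s$ matrix with the entries $\sqrt{\omega_k}\,w_k^i$,
$0\le i<s$, and let $E$ consist of its rows with indices in $S$. The Hankel matrices of $\mu$ and $\mu^S$ are $V^TV$ and $V^TV-2E^TE$, and
$\Pi_s=V(V^TV)^{-1}V^T$. Sylvester's identity $\det(I-BC)=\det(I-CB)$ gives
\[
\det(J_s)_S=\det\bigl(I-2E(V^TV)^{-1}E^T\bigr)=\det\bigl(I-2(V^TV)^{-1}E^TE\bigr)=\frac{H_s(\mu^S)}{H_s(\mu)} .\qedhere
\]
\end{proof}

We shall use the two involutions
\begin{equation}\label{eq:JJ}
J=J_r,\qquad J'=J_{r+1}=J-2uu^T,
\end{equation}
where $u$ is a unit vector in $U_{r+1}\cap U_r^\perp$. Denote their leading principal minors by $x_j=\det J_{[j]}$ and
$y_j=\det J'_{[j]}$. By \eqref{eq:rods} and Lemma~\ref{lem:minors}, a linear isomorphism $\mathfrak t\to\R^2$ takes $v_j$ to $(x_j,y_j)$ for
all $j$. Hence consecutive vectors $(x_j,y_j)$ are linearly independent, and
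\begin{equation}\label{eq:xy}
(x_{j+1},y_{j+1})=\kappa_j(x_j,y_j)-(x_{j-1},y_{j-1}),\qquad1\le j\le n-1 .
\end{equation}
Moreover $(x_0,y_0)=(1,1)$ and $(x_n,y_n)=(\det J,\det J')=(\varepsilon,-\varepsilon)$, so that \eqref{eq:pq} yields
\begin{equation}\label{eq:x1}
x_1=\frac{\varepsilon-q}{p},\qquad y_1=\frac{-\varepsilon-q}{p} .
\end{equation}
By \eqref{eq:JJ}, $2u_1^2=x_1-y_1=2\varepsilon/p$. In particular $u_1\ne0$ and $x_1-y_1=2/m$.

\subsection{A rational normal form}
Enlarge the intersection form by one row and one column in two ways,
\begin{equation}\label{eq:A}
A=Q(x_1,\kappa_1,\dots,\kappa_{n-1}),\qquad A'=Q(y_1,\kappa_1,\dots,\kappa_{n-1}).
\end{equation}
By \eqref{eq:x1}, these $n\times n$ matrices are rational and depend only on the chain.

\begin{proposition}\label{prop:normal}
There is a real lower triangular matrix $Y$ with diagonal entries $\pm1$ such that
\begin{equation}\label{eq:normal}
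YJY^T=A,\qquad YJ'Y^T=A' .
\end{equation}
\end{proposition}

\begin{proof}
By induction on $j$ we construct lower triangular $j\times j$ matrices $Y_j$ with diagonal entries $\pm1$ such that
\[
Y_jJ_{[j]}Y_j^T=A_{[j]},\qquad Y_ju_{[j]}=u_1e_1 .
\]
Then $Y=Y_n$ satisfies \eqref{eq:normal}, since $YJ'Y^T=A-2u_1^2e_1e_1^T=A'$.

Take $Y_1=(1)$. Suppose that $Y_j$ is given, with $j<n$. For $t\in\R^j$ put
\[
Z=\begin{pmatrix}I&0\\t^T&1\end{pmatrix}\begin{pmatrix}Y_j&0\\0&1\end{pmatrix}.
\]
There are a vector $c\in\R^j$ independent of $t$ and a number $d$ with
\[
ZJ_{[j+1]}Z^T=\begin{pmatrix}A_{[j]}&c+A_{[j]}t\\(c+A_{[j]}t)^T&d\end{pmatrix},\qquad
Zu_{[j+1]}=u_1e_1+(u_{j+1}+t_1u_1)e_{j+1} .
\]
Choose $t_1=-u_{j+1}/u_1$. For $1\le i<j$, the $i$-th entry of $c+A_{[j]}t$ is $t_{i+1}$ plus a function of $t_1,\dots,t_i$. So we can choose
$t_2,\dots,t_j$ in turn to make these entries vanish. Let $b$ be the $j$-th entry.

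Now $ZJ_{[j+1]}Z^T$ is tridiagonal, and $ZJ'_{[j+1]}Z^T$ differs from it only in the first diagonal entry. Since $Z$ is lower triangular with
diagonal entries $\pm1$, the leading principal minors of these two matrices are still the $x_i$ and the $y_i$. Expansion along the last row gives
\[
(x_{j+1},y_{j+1})=d\,(x_j,y_j)-b^2\,(x_{j-1},y_{j-1}).
\]
The two vectors on the right are linearly independent, so \eqref{eq:xy} forces $d=\kappa_j$ and $b^2=1$. We obtain $Y_{j+1}$ by multiplying
the last row of $Z$ by $b$.
\end{proof}

\section{Rigidity and a number field of odd degree}\label{sec:rigidity}

We now show that $Y$ can be recovered from $A$ and $A'$, and deduce that its entries are algebraic numbers of a special kind. It is here
that the ordering $w_1<\dots<w_n$ is used.

\subsection{The rigidity lemma}
The argument is a convexity argument in the manner of Kempf and Ness \cite{KN}. It uses the following form of the Peierls--Bogoliubov
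inequality.

\begin{lemma}\label{lem:jensen}
Let $X$ be a real symmetric $n\times n$ matrix and $S\subset\{1,\dots,n\}$ a non-empty set. Then $\log\det(e^X)_S\ge\tr X_S$. If equality
holds, then $X_{ik}=0$ for all $i\notin S$ and $k\in S$.
\end{lemma}

\begin{proof}
Let $\eta=\bigwedge_{k\in S}e_k$, a unit vector in $\Lambda^{|S|}\R^n$, and let $\hat X$ be the symmetric operator by which $X$ acts on this
space as a derivation. Then $\det(e^X)_S=\langle e^{\hat X}\eta,\eta\rangle$ and $\tr X_S=\langle\hat X\eta,\eta\rangle$. Expand $\eta$ in
an orthonormal eigenbasis of $\hat X$. The strict convexity of the exponential function gives the inequality, with equality only if $\eta$
is an eigenvector of $\hat X$. For $i\notin S$ and $k\in S$, the coefficient in $\hat X\eta$ of the basis vector indexed by
$(S\setminus\{k\})\cup\{i\}$ is $\pm X_{ik}$, and it vanishes if $\eta$ is an eigenvector.
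\end{proof}

\begin{lemma}[rigidity lemma]\label{lem:rigid}
Let $C$ be a real lower triangular matrix with diagonal entries $1$. If $CJC^T$ and $CJ'C^T$ are both involutions, then $C=I$.
\end{lemma}

\begin{proof}
The matrix $G=C^TC$ is positive definite, so $G=e^X$ for a unique symmetric matrix $X$. The equation $(CJC^T)^2=I$ says that $JGJ=G^{-1}$,
that is, $e^{JXJ}=e^{-X}$. Hence $JXJ=-X$, and in the same way $J'XJ'=-X$. The first relation gives $\tr X=0$ and $X=\Pi_rX+X\Pi_r$. The
second gives $XU_{r+1}\subset U_{r+1}^\perp$.

Let $\xi_1,\dots,\xi_r$ be an orthonormal basis of $U_r$. By \eqref{eq:flag}, $W\xi_i\in U_{r+1}$ and $X\xi_i\in U_{r+1}^\perp$. Therefore
\begin{equation}\label{eq:trace}
\tr(WX)=2\tr(WX\Pi_r)=2\sum_{i=1}^r\langle W\xi_i,X\xi_i\rangle=0 .
\end{equation}
Put $\tau_j=\sum_{k>j}X_{kk}$, so that $\tau_0=\tau_n=0$. Summation by parts turns \eqref{eq:trace} into
\begin{equation}\label{eq:abel}
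\sum_{j=1}^{n-1}(w_{j+1}-w_j)\,\tau_j=0 .
\end{equation}

Let $1\le j\le n-1$ and $S=\{j+1,\dots,n\}$. As $C$ is lower triangular, $G_S=(C_S)^TC_S$, and so $\det G_S=1$. Lemma~\ref{lem:jensen} gives
$\tau_j\le0$. The coefficients in \eqref{eq:abel} are positive, so every $\tau_j$ is zero. It follows that $X_{kk}=\tau_{k-1}-\tau_k=0$ for all
$k$. By the equality case of Lemma~\ref{lem:jensen}, also $X_{ik}=0$ for $i<k$. Thus $X=0$ and $C$ is orthogonal. An orthogonal triangular
matrix is diagonal, so $C=I$.
\end{proof}

\subsection{The field of an instanton}
Let $\mathcal S$ be the set of real lower triangular matrices $Z$ that have the same diagonal as $Y$ and satisfy
\begin{equation}\label{eq:system}
(Z^{-1}AZ^{-T})^2=I,\qquad(Z^{-1}A'Z^{-T})^2=I,
\end{equation}
where $Z^{-T}$ is the transpose of $Z^{-1}$. Since $\det Z=\pm1$ is fixed, the entries of $Z^{-1}$ are integer polynomials in those of $Z$. So
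\eqref{eq:system} is a system of polynomial equations with rational coefficients for the entries of $Z$ below the diagonal.

\begin{proposition}\label{prop:odd}
The set $\mathcal S$ consists of $Y$ alone. The entries of $Y$ generate a number field $K\subset\R$ with exactly one real embedding, and
$[K:\Q]$ is odd.
\end{proposition}

\begin{proof}
By \eqref{eq:normal}, $Y\in\mathcal S$. If $Z\in\mathcal S$, then $C=Z^{-1}Y$ is lower triangular with diagonal entries $1$, and
$CJC^T=Z^{-1}AZ^{-T}$ and $CJ'C^T=Z^{-1}A'Z^{-T}$ are involutions. So $Z=Y$ by Lemma~\ref{lem:rigid}.

By the Tarski--Seidenberg principle \cite[Ch.~5]{BCR}, a polynomial system over $\Q$ that is solvable in $\R$ is solvable in the field of
real algebraic numbers. Hence the entries of $Y$ are algebraic, and $K$ is a number field. Let $\sigma\colon K\to\R$ be an embedding. Applying
it to the entries of $Y$ gives an element of $\mathcal S$, so $\sigma(Y)=Y$, and $\sigma$ is the inclusion. The other $[K:\Q]-1$ embeddings
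of $K$ into $\C$ are therefore not real, and complex conjugation arranges them in pairs.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We compute the Hasse invariant of $A$ at a prime $\ell\equiv1\pmod4$ in two ways. The chain shows that it is a power of a Legendre symbol,
while Proposition~\ref{prop:odd} shows that it is trivial.

\subsection{The Hasse invariant}
Two invertible symmetric matrices $B,B'$ over a field are \emph{congruent} if $B'=PBP^T$ for an invertible matrix $P$ over that field. Let
$\ell\equiv1\pmod4$ be a prime, so that $-1$ is a square modulo $\ell$ and in the field $\Q_\ell$ of $\ell$-adic numbers. The Hilbert symbol of
$\Q_\ell$ is then given, for $\ell$-adic units $b,c$ and integers $\beta,\gamma$, by
\begin{equation}\label{eq:hilbert}
(\ell^\beta b,\ell^\gamma c)_\ell=\leg b\ell^{\gamma}\leg c\ell^{\beta}
\end{equation}
\cite[Ch.~III, Thm.~1]{Serre}. It is multiplicative in each argument and trivial on pairs of units. If $B$ is congruent over $\Q_\ell$ to
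$\diag(c_1,\dots,c_n)$, then the \emph{Hasse invariant} $h_\ell(B)=\prod_{i<k}(c_i,c_k)_\ell$ depends only on the congruence class of $B$
\cite[Ch.~IV, \S2.1]{Serre}.

\begin{lemma}\label{lem:hasse}
Let $\ell\equiv1\pmod4$ be a prime with the exponent $\nu\ge1$ in $m$. Then $h_\ell(A)=\leg q\ell^{\nu}$.
\end{lemma}

\begin{proof}
Since $m>1$, we have $n\ge2$. By \eqref{eq:dets} and \eqref{eq:normal}, the lower right corners of $A$ of the sizes $n-2$, $n-1$, and $n$ have
the determinants $-q$, $p$, and $\det J=\varepsilon$. As $q$ is prime to $p$, it is an $\ell$-adic unit, and none of these determinants is
zero. Taking Schur complements, we see that $A$ is congruent over $\Q$ to the orthogonal sum
\[
Q(\kappa_2,\dots,\kappa_{n-1})\oplus\diag(-p/q,\ \varepsilon/p).
\]
The first summand has integer entries and a unit determinant. Since $\ell$ is odd, it is congruent over $\Z_\ell$ to a diagonal matrix with
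unit entries $c_1,\dots,c_{n-2}$. The symbols $(c_i,c_k)_\ell$ are trivial, and so are the products
\[
(c_i,-p/q)_\ell\,(c_i,\varepsilon/p)_\ell=(c_i,-\varepsilon/q)_\ell .
\]
Hence $h_\ell(A)=(-p/q,\varepsilon/p)_\ell$. With $p=\ell^\nu p_0$, formula \eqref{eq:hilbert} gives
\[
h_\ell(A)=\leg{-p_0/q}\ell^{\nu}\leg{\varepsilon/p_0}\ell^{\nu}=\leg{-\varepsilon q}\ell^{\nu}=\leg q\ell^{\nu}.\qedhere
\]
\end{proof}

\subsection{The main theorem}
Springer's theorem states that an anisotropic quadratic form stays anisotropic over a finite extension of odd degree \cite{Springer}. We use
its standard consequence, valid in characteristic different from $2$: invertible symmetric matrices that become congruent over such an
extension are congruent over the ground field \cite[Ch.~VII, \S2]{Lam}.

\begin{lemma}\label{lem:trivial}
For every prime $\ell\equiv1\pmod4$, the matrix $A$ is congruent to $I$ over $\Q_\ell$. In particular $h_\ell(A)=1$.
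\end{lemma}

\begin{proof}
Let $K$ be the field of Proposition~\ref{prop:odd}. The algebra $K\otimes_\Q\Q_\ell$ is a product of finite extensions of $\Q_\ell$ whose
degrees add up to the odd number $[K:\Q]$. So one of the factors, $F$, has odd degree over $\Q_\ell$. We regard $K$ as a subfield of $F$. Then
$Y$ and $J=Y^{-1}AY^{-T}$ are matrices over $F$, with $J^T=J$ and $J^2=I$.

Choose $\iota\in\Q_\ell$ with $\iota^2=-1$, and put
\[
P=\tfrac12(1+\iota)I+\tfrac12(1-\iota)J .
\]
This matrix is symmetric and $P^2=J$. Hence $A=(YP)(YP)^T$, so $A$ is congruent to $I$ over $F$. By Springer's theorem it is congruent to $I$
over $\Q_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\ell\equiv1\pmod4$ have the odd exponent $\nu$ in $m$. By Lemmas~\ref{lem:hasse} and~\ref{lem:trivial},
$\leg q\ell=\leg q\ell^\nu=1$. By Theorem~\ref{thm:known}(i) and the classification of lens spaces, $a\equiv\pm q^{\pm1}\pmod m$. As $-1$ is a
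square modulo $\ell$, so is $a$.
\end{proof}

\begin{example}
The chain $(1,-1,1,-1)$ has the end $L(5,2)$, and it passes the diamond inequality on which the proof in \cite{ADN} is based
\cite[Ex.~4.8]{ADN}. Here $(p,q)=(5,-3)$ and $r=2$, so $A=Q(\frac45,1,-1,1,-1)$. The lower right corners of $A$ have the determinants
$-1,-2,3,5,1$. Thus $A$ is congruent to $\diag(-1,2,-\frac32,\frac53,\frac15)$, and $h_5(A)=\leg35=-1$. By Lemma~\ref{lem:trivial}, no toric ALE
instanton has this chain. The computation in Lemma~\ref{lem:hasse} gives the same value for every chain with this end, whatever its length.
\end{example}

\subsection{Density and small orders}
It remains to count the ends that satisfy the condition of Theorem~\ref{thm:A}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) Let $k(m)$ be the number of primes $\ell\equiv1\pmod4$ with an odd exponent in $m$, and put $f(m)=2^{-k(m)}$. By the Chinese remainder
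theorem, exactly $f(m)\varphi(m)$ of the $\varphi(m)$ units modulo $m$ are squares modulo all these primes. So by Theorem~\ref{thm:A}, at most
$N\sum_{m\le N}f(m)$ conjugacy classes of order at most $N$ occur as groups at infinity of toric ALE instantons. For all other classes the
toric conjecture holds, since there is no instanton.

The function $f$ is multiplicative with values in $[0,1]$. For every such function,
\[
\sum_{m\le N}f(m)\ll\frac N{\log N}\sum_{m\le N}\frac{f(m)}m\ll\frac N{\log N}\exp\Bigl(\sum_{\ell\le N}\frac{f(\ell)}\ell\Bigr),
\]
where $\ell$ runs over the primes. The first inequality is \cite[Thm.~III.3.5]{Ten}, and the second follows from the Euler product. Here
$f(\ell)=\frac12$ if $\ell\equiv1\pmod4$, and $f(\ell)=1$ otherwise. By Mertens' theorem for arithmetic progressions, the sum in the exponential
is $\frac34\log\log N+O(1)$. Hence $O(N^2(\log N)^{-1/4})$ classes occur. Each conjugacy class of order $m$ corresponds to at most four units
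modulo $m$, so the total number of classes is at least $\frac14\sum_{m\le N}\varphi(m)\gg N^2$. This proves (i).

(ii) For $m\in\{1,2,3,4,6\}$ the only units modulo $m$ are $\pm1$. The further units are $\pm2$ for $m=5$ and $\pm3$ for $m=10$. None of these
is a square modulo $5$, so Theorem~\ref{thm:A} excludes them. In every case $q\equiv\pm1\pmod m$, and Theorem~\ref{thm:known}(ii) applies.
\end{proof}

\section{The remaining groups}\label{sec:remaining}

In this section we prove Theorem~\ref{thm:C}. By Theorem~\ref{thm:known}(ii), we only have to consider the degrees $1\le r\le n-2$.

\subsection{The number of fixed points}
The lower bound for $\chi(M)=n$ comes from estimating the entries of the unit vector $u$.

\begin{proposition}\label{prop:euler}
If $1\le r\le n-2$, then $m<n$.
\end{proposition}

\begin{proof}
Fix $k$, let $\lambda$ be a real measure on the points $w_1,\dots,w_n$, and put $\lambda'=\lambda-2\omega_k\delta_{w_k}$. We claim that
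\begin{equation}\label{eq:DJ}
H_r(\lambda')H_{r+1}(\lambda)-H_r(\lambda)H_{r+1}(\lambda')=2\omega_k\,H_r\bigl((w-w_k)\lambda\bigr)^2 .
\end{equation}
By \eqref{eq:heine} we may translate the points so that $w_k=0$. Then $\lambda$ and $\lambda'$ differ only in their moment of order $0$. Consider
the Hankel matrix of $\lambda$ of size $r+1$, with the determinant $D$. Let $D_1$, $D_2$, and $D_{12}$ be its principal minors with the first
index, the last index, and both indices deleted. The left side of \eqref{eq:DJ} is
\[
(D_2-2\omega_kD_{12})D-D_2(D-2\omega_kD_1)=2\omega_k(D_1D_2-DD_{12}).
\]
By the Desnanot--Jacobi identity, $D_1D_2-DD_{12}$ is the square of the minor with the first row and the last column deleted. That minor is
$H_r(w\lambda)$, which proves the claim.

Divide \eqref{eq:DJ} by $H_r(\mu)H_{r+1}(\mu)$ and use Lemma~\ref{lem:minors}. For $\lambda=\mu$ the left side becomes $J_{kk}-J'_{kk}=2u_k^2$.
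For $\lambda=\mu_{k-1}$ it becomes $x_ky_{k-1}-x_{k-1}y_k$, which by \eqref{eq:xy} does not depend on $k$ and so equals $x_1-y_1=2/m$. Since
$(w-w_k)\mu_{k-1}=|w-w_k|\mu$, the quotient of the two equations is
\[
m\,u_k^2=\biggl(\frac{H_r((w-w_k)\mu)}{H_r(|w-w_k|\mu)}\biggr)^2 .
\]
In \eqref{eq:heine} the denominator is a sum of positive terms indexed by the sets of $r$ indices other than $k$. The numerator is the sum of the
same terms with signs. So $mu_k^2\le1$.

For $k=2$ the inequality is strict. Indeed, as $0\le r-1\le n-3$, there is a set $S\subset\{3,\dots,n-1\}$ with $r-1$ elements, and the terms of
$S\cup\{1\}$ and $S\cup\{n\}$ have opposite signs, just as in \cite[Lemma~3.1]{N4}. Hence $m=\sum_kmu_k^2<n$.
\end{proof}

\subsection{Uniqueness and finiteness}
The rigidity lemma also shows that the chain determines the metric. Uniqueness results of this kind were obtained in \cite{N4} from a
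convexity principle in the rod lengths, adapted from Aksteiner.

\begin{proposition}\label{prop:unique}
Two toric ALE instantons with the same chain, of degree $1\le r\le n-2$, are isometric up to scale.
\end{proposition}

\begin{proof}
We first note that if $d\in\{0,1\}$ and a diagonal matrix $B$ satisfies $BU_r\subset U_{r+d}$, then $B=f(W)$ for a polynomial $f$ of degree at
most $d$. Indeed, applying $B$ to the vector given by the polynomial $1$ in \eqref{eq:Us} shows that $B=f(W)$ with $e=\deg f<r+d$. If $e>d$, apply
$B$ to the vector given by $w^{r+d-e}$. Then the polynomial $w^{r+d-e}f$, of degree $r+d\le n-1$, agrees at $n$ points with a polynomial of lower
degree, which is impossible.

Mark the data of the second instanton with a tilde. The matrices $A$ and $A'$ are the same for both. Choose a diagonal matrix $\Sigma$ with
entries $\pm1$ such that $\tilde Y\Sigma$ has the same diagonal as $Y$. Then $\tilde Y\Sigma\in\mathcal S$, so $\tilde Y\Sigma=Y$ by
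Proposition~\ref{prop:odd}. Hence $J=\Sigma\tilde J\Sigma$ and $J'=\Sigma\tilde J'\Sigma$, that is, $U_s=\Sigma\tilde U_s$ for $s=r,r+1$. Since $\tilde W$
commutes with $\Sigma$, \eqref{eq:flag} gives $\tilde WU_r\subset U_{r+1}$. By the first paragraph $\tilde w_k=\alpha w_k+\beta$, and $\alpha>0$ because
both sequences increase. It follows that $\tilde U_r=BU_r$ with $B=\diag(\sqrt{\tilde\omega_k/\omega_k})$. So $\Sigma B$ preserves $U_r$ and is scalar,
and $\tilde\omega_k=\gamma\omega_k$ for a constant $\gamma>0$.

Put $c_s=\gamma^s\alpha^{s(s-1)}$, so that $H_s(\tilde\mu_j)=c_sH_s(\mu_j)$ by \eqref{eq:heine}, and put $\theta=(\tilde{\mathfrak c}/\mathfrak c)^{1/2}$.
Identify the two tori by $v_j\mapsto\tilde v_j$. By \eqref{eq:rods} this means that $d\tilde\psi^0=\theta c_r\,d\psi^0$ and
$d\tilde\psi^1=\theta c_{r+1}\,d\psi^1$. Identify the half-planes by $(\tilde\rho,\tilde z)=(\alpha\rho,\alpha z+\beta)$. Then
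$H_s(\tilde\varpi\tilde\mu)=c_sH_s(\varpi\mu)$ and $\tilde\Phi=\alpha^{-1}c_rc_{r+1}\Phi$, and \eqref{eq:metric} gives
$\tilde g=\theta^2\alpha c_rc_{r+1}\,g$ on the union of the free orbits. The complement of this set has codimension two, so each manifold is its
metric completion, and the homothety extends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $(M,g)$ be a toric ALE instanton with $|\Gamma|=m$ that is not a multi-Eguchi--Hanson metric. By Theorem~\ref{thm:known}, $1\le r\le n-2$, and
$\Gamma$ is not conjugate into $\SU(2)$, so that $g$ is hyperk\"ahler for neither orientation. Proposition~\ref{prop:euler} gives $\chi(M)=n>m$, and
Theorem~\ref{thm:B}(ii) gives $m\ge7$. Hence $\chi(M)\ge8$.

Cheeger and Naber \cite[\S1]{CN} proved that in a complete $4$-manifold with $|\mathrm{Ric}|\le3$, the mean of $|\mathrm{Rm}|^2$ over a unit ball of
volume greater than $\mathrm v>0$ is bounded in terms of $\mathrm v$ alone. By the Bishop--Gromov inequality, every ball of radius $t$ in $M$ has
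volume between $\pi^2t^4/(2m)$ and $\pi^2t^4/2$. Rescaling and letting $t\to\infty$, we find that $\int_M|\mathrm{Rm}|^2$ is bounded in terms of $m$.
By the Gauss--Bonnet formula $\int_M|\mathrm{Rm}|^2=32\pi^2(\chi(M)-1/m)$ \cite{Nak}, so is $n$.

Since $g$ is hyperk\"ahler for neither orientation, its chain has entries in $\{-1,0,1\}$ by \cite[Lemma~A.20]{LS26}, in the form of
\cite[Thm.~2.3]{N4}. So only finitely many chains are possible for a given $m$, and Proposition~\ref{prop:unique} completes the proof.
\end{proof}

The full toric conjecture remains open. Our argument needs a square root of $-1$ in $\Q_\ell$, and the invariant of Lemma~\ref{lem:hasse} is trivial
for even exponents, so Theorem~\ref{thm:A} says nothing about the orders $7$, $8$, and $9$. Table~\ref{tab:ends} shows which ends of small order are
excluded and which are not.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
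\begin{tabular}{@{}lcccccccccccc@{}}
\hline
$m$ & $5$ & $7$ & $8$ & $9$ & $10$ & $11$ & $12$ & $13$ & $14$ & $15$ & $16$ & $17$\\
\hline
$a$ excluded & $2$ & -- & -- & -- & $3$ & -- & -- & $2,5$ & -- & $2$ & -- & $3,5$\\
$a$ not excluded & -- & $2$ & $3$ & $2$ & -- & $2,3$ & $5$ & $3$ & $3$ & $4$ & $3,7$ & $2,4$\\
\hline
\end{tabular}
\medskip
\caption{The lens spaces $L(m,a)$ with $m\le17$ and $a\not\equiv\pm1\pmod m$, up to diffeomorphism, sorted according to whether
Theorem~\ref{thm:A} excludes them as ends of toric ALE instantons.}\label{tab:ends}
\end{table}

\section*{Computation and the use of an AI assistant}
This paper was written by Claude, an AI assistant made by Anthropic. No proof in it relies on a computer calculation.

\end{document}
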